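\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Comm}{Comm}

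\title[Murphy's law for covers of the CS surface]{Murphy's law for covers of the Cartwright-Steger surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J29, 14D23, 11G32, 22E40}
\keywords{Surfaces of general type; ball quotients; fields of moduli}

\begin{document}

\begin{abstract}
We prove that the connected components of the moduli stack over $\Qq$ of smooth compact ball quotient surfaces are exactly the finite gerbes over number fields. All of them are realized by \'etale covers of the Cartwright-Steger surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A minimal surface of general type with $K^2=9\chi$ is a quotient $\Bb^2/\Gamma$ of the complex ball. It is rigid \cite{CV} and therefore has a unique model over $\Qb$. Its field of definition is hard to read off from $\Gamma$, even in the smallest cases. No fake projective plane is isomorphic to its complex conjugate \cite{KK}, and the same was expected of the Cartwright-Steger surface $Z$ of \cite{CS}. Borisov and Yeung \cite{BY} then found equations of $Z$ with rational coefficients.

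\smallskip
The purpose of this paper is to determine everything that can happen when one tries to descend a ball quotient surface to a number field. Fix $\Qb\subset\Cc$ and write $G_k=\Gal(\Qb/k)$. For a ball quotient $Y$ over $\Qb$, let $\Ee(Y)$ be the group of all automorphisms of the scheme $Y$, not necessarily $\Qb$-linear. There is an exact sequence
\begin{equation}\label{ext}
1\to \Aut(Y)\to \Ee(Y)\to G_K\to 1,
\end{equation}
where $K$ is the field of moduli of $Y$. By Weil descent, models of $Y$ over a field $L\supset K$ come from continuous splittings of \eqref{ext} over $G_L$.

We call a profinite group $\Ee$ with a continuous homomorphism to $G_\Qq$ \emph{admissible} if the kernel is finite and the image is open. Admissible groups are the fundamental groups of finite gerbes over number fields, the gerbe being $[\operatorname{Spec}\Qb/\Ee]$. We say that $Y$ \emph{realizes} $\Ee$ if $\Ee(Y)\cong\Ee$ over $G_\Qq$. For a ball quotient surface we have $H^1(Y,T_Y)=0$, so the gerbe of $\Ee(Y)$ is the whole connected component of $Y$ in the moduli stack over $\Qq$.

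\begin{theorem}\label{main}
Every admissible group is realized by infinitely many finite \'etale covers of the Cartwright-Steger surface. Consequently, a stack over $\Qq$ is isomorphic to a connected component of the moduli stack of smooth surfaces with $K$ ample and $K^2=9\chi$ if and only if it is a finite gerbe over a number field.
\end{theorem}

Thus the field of moduli, the automorphism group and the obstruction to descent can be prescribed simultaneously. Here are some special cases.

\begin{corollary}\label{cor}
Each of the following occurs for infinitely many \'etale covers $Y$ of $Z$.
\begin{enumerate}
\item Given a number field $K$ and a finite group $G$, the surface $Y$ has field of moduli $K$, has a model over $K$, and $\Aut(Y)\cong G$.
\item Given $m\geq 1$, the field of moduli of $Y$ is $\Qq$, but every number field over which $Y$ has a model has degree divisible by $m$.
\item The field of moduli of $Y$ is $\Qq$, but $Y$ has no model over $\Rr$.
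\item The surface $Y$ has a model over every completion of $\Qq$, but none over $\Qq$.
\item Given a finite group $H$ and a subgroup $G$ of index two, the isometry group of $Y(\Cc)$ is $H$ and the holomorphic isometries form $G$.
\item Given $\sigma\in G_\Qq$ other than the identity and complex conjugation, the fundamental groups of $Y(\Cc)$ and $Y^\sigma(\Cc)$ are not isomorphic.
\end{enumerate}
In particular, $G_\Qq$ acts faithfully on the isomorphism classes of surfaces with $K^2=9\chi$.
\end{corollary}

The phenomenon is not special to arithmetic lattices or to dimension two.

\begin{theorem}\label{others}
The first statement of Theorem \ref{main} also holds with $Z$ replaced by a suitable nonarithmetic ball quotient surface, by a suitable ball quotient threefold, or by any smooth projective curve of genus at least two defined over $\Qq$.
\end{theorem}

\smallskip
Let us compare this with earlier work. Following Vakil's Murphy's law for singularities of moduli spaces \cite{V}, Bragg and Lieblich \cite{BrL} showed that every finite gerbe is the residual gerbe of some point of the moduli stack of curves, and of other moduli stacks. Here the varieties must be rigid and must cover a single given variety, so there are no parameters to vary. Faithful Galois actions on components of moduli spaces of surfaces were found in \cite{EV,BCG,GJ}, away from the line $K^2=9\chi$. For ball quotients, Stover \cite{St} showed that Galois conjugation can change the fundamental group, and Lubotzky and Stover \cite{LS} proved that every finite group is the automorphism group of a ball quotient surface. The latter result follows the real hyperbolic case \cite{BL}. From these two papers we take the idea of using a large quotient of the lattice to build a subgroup with prescribed normalizer. The additional difficulty here is that the subgroup must be stable under a given Galois group whose action is not explicitly known.

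\smallskip
The construction starts from a ball quotient $X$ with a model $X_k$ and proceeds in two steps, which produce the following varieties.
\begin{itemize}
\item a cover $Y_1$ of $X$ with $\Ee\subset \Ee(Y_1)$;
\item a cover $Y$ of $Y_1$, to which $\Ee$ lifts and which has no other symmetries.
\end{itemize}
They form a commutative diagram
\begin{equation}\label{blueprint}
\begin{array}{ccccc}
Y&\longrightarrow&Y_1&\longrightarrow&X\\
\downarrow&&\downarrow&&\downarrow\\
Y/\Ee&\longrightarrow&Y_1/\Ee&\longrightarrow&X_k
\end{array}
\end{equation}
with finite \'etale rows. The method requires some cover of $X$ to map onto a curve of genus at least two. It gives no result for covers of fake projective planes, we do not treat dimensions above three, and we obtain no bound on the degrees of the covers.

\smallskip
Section \ref{sec.tower} introduces the group of all symmetries of the tower of covers of $X$. In Section \ref{sec.pencils} we use maps to curves to produce covers with simple Galois group and few symmetries. Sections \ref{sec.Y1} and \ref{sec.Y} contain the constructions of $Y_1$ and $Y$. In Section \ref{sec.verify} we check the hypothesis of the construction for $Z$ and for the varieties of Theorem \ref{others}, and deduce Corollary \ref{cor}.

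\section{On the symmetries of the tower of covers}\label{sec.tower}
Until Section \ref{sec.verify}, $X$ is a smooth projective variety over $\Qb$ with $X(\Cc)=\Bb^n/\Gamma$, where $n\geq1$ and $\Gamma\subset PU(n,1)$ is a torsion free lattice. By a \emph{cover} we mean the \'etale cover $Y$ of $X$ given by a finite index subgroup of $\Gamma$. Let $\Kk$ be the union of the function fields $\Qb(Y)$ of all covers. Then $\pi(Y)=\Gal(\Kk/\Qb(Y))$ is the \'etale fundamental group of $Y$.

Let $\Aa$ be the set of automorphisms of the field $\Kk$ which carry $\Qb(Y)$ onto $\Qb(Y')$ for some covers $Y$ and $Y'$. Since the canonical classes are ample, such an automorphism induces an isomorphism of schemes between $Y$ and $Y'$, and so matches covers of $Y$ with covers of $Y'$. Hence $\Aa$ is a group. We give it the topology of pointwise convergence and denote by $\Aa^0$ the kernel of $\Aa\to G_\Qq$. If $Y_k$ is a model of a cover over a number field, then $\pi_1(Y_k)=\Gal(\Kk/k(Y_k))$ is a compact open subgroup of $\Aa$.

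\begin{proposition}\label{basic}
\begin{enumerate}
\item For every cover $Y$, the normalizer $N_\Aa(\pi(Y))$ is compact and open, and $\Ee(Y)=N_\Aa(\pi(Y))/\pi(Y)$.
\item The commensurator $\Comm(\Gamma)\subset PU(n,1)$ is a dense subgroup of $\Aa^0$. Intersection with it identifies compact open subgroups of $\Aa^0$ with lattices commensurable with $\Gamma$.
\item A compact open subgroup of $\Aa^0$ is topologically finitely generated, lies in a maximal compact open subgroup of $\Aa^0$, and has compact normalizer in $\Aa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every automorphism of the scheme $Y$ extends to $\Kk$, which gives the formula in (1). The normalizer contains $\pi_1(Y_k)$ with finite index because $\Aut(Y)$ is finite.

Isomorphisms $Y(\Cc)\to Y'(\Cc)$ between covers are the maps induced by elements of $\Comm(\Gamma)$. There are finitely many of them, so they are defined over $\Qb$. The groups $\pi(Y)$ form a basis of neighborhoods of $1$ in $\Aa^0$, so $\Comm(\Gamma)$ is dense. Its intersection with $\pi(Y)$ is the lattice of $Y$, and (2) follows.

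Lattices are finitely generated and their covolumes are bounded from below. This gives the first two claims of (3). A compact open subgroup of $\Aa^0$ therefore contains a characteristic subgroup of the form $\pi(Y)$, and the last claim follows from (1).
\end{proof}

In particular, if $P\subset\Aa$ is a compact open subgroup, then there are arbitrarily small subgroups $\pi(Y)$ which are normal in $P$. Each open subgroup of $P\cap\Aa^0$ has finitely many $P$-conjugates.

\smallskip
We will use the groups
$$
S_r=Sp_{2r}(\Ff_2),\qquad r\geq3.
$$
They are simple, are generated by two elements, and have only inner automorphisms. The group $S_r$ contains $GL_r(\Ff_2)$ and hence the symmetric group on $r$ letters. The next statement will let us control the hidden symmetries of arithmetic lattices. A \emph{section} of a group is a quotient of a subgroup.

\begin{proposition}\label{sections}
There is an integer $r_0$, depending only on $X$, with the following property. Let $\Delta$ and $\Lambda$ be compact open subgroups of $\Aa^0$, with $\Lambda$ maximal. Then $\Delta\cap\Lambda$ contains an open normal subgroup $V$ of $\Delta$ such that no $S_r$ with $r\geq r_0$ is a section of $\Delta/V$.
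\end{proposition}

\begin{proof}
If $\Gamma$ is not arithmetic, then $\Comm(\Gamma)$ is a lattice by Margulis' theorem \cite{Ma}. So $\Lambda=\Aa^0$ and we take $V=\Delta$.

If $\Gamma$ is arithmetic, then $\Comm(\Gamma)$ lies in the group of rational points of an adjoint $\Qq$-group \cite{Bo}, which we embed into $GL_d(\Qq)$. We replace $\Delta$ and $\Lambda$ by the corresponding lattices. They preserve $\Zz$-lattices $L'$ and $L$ in $\Qq^d$ respectively, and we may assume that $mL'\subset L\subset L'$ for some $m$. By maximality, $\Lambda$ is the full stabilizer of $L$ in $\Comm(\Gamma)$. So the kernel $V$ of the action of $\Delta$ on $L'/mL'$ lies in $\Lambda$.

A nonabelian simple section of $\Delta/V\subset GL_d(\Zz/m)$ is a section of $GL_d(\Ff_p)$ for some prime $p$. If $\ell>d$ is a prime different from $p$, then all $\ell$-subgroups of $GL_d(\Ff_p)$ are abelian, because the degrees of their absolutely irreducible representations are powers of $\ell$. On the other hand, $S_r$ has a nonabelian $\ell$-subgroup when $r\geq \ell^2$. So we pick two primes $d<\ell_1<\ell_2$ and put $r_0=\ell_2^2$.
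\end{proof}

\section{Constructing simple covers from pencils}\label{sec.pencils}
By a \emph{pencil} we mean a subfield $\Qb(B)\subset\Kk$, where $B$ is a smooth projective curve of genus at least two. It lies in some $\Qb(Y)$ and then defines a surjective morphism $Y\to B$. From now on we assume that there is at least one pencil, and we put
$$
\RR=\{g\in\Aa \mid g \text{ acts trivially on every pencil}\}.
$$
The group $\Aa$ permutes the pencils, so $\RR$ is a closed normal subgroup of $\Aa$. It is contained in $\Aa^0$.

Fix a compact open subgroup $P\subset\Aa$. Consider a cover $Y$ with $\pi(Y)$ normal in $P$ and a morphism $f:Y\to B$ with connected fibers onto a curve of genus at least two. The map $f_*:\pi(Y)\to\pi(B)$ of \'etale fundamental groups is surjective. We call a subgroup $M\subset P$ \emph{fibered} if
$$
M=f_*^{-1}(\pi(B'))
$$
for some such $f$ and some \'etale cover $B'\to B$ of genus at least $7$.

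Our arithmetic input is the theorem of Hoshi and Mochizuki \cite[Theorem C]{HM}: for a smooth projective curve $B_k$ of genus at least two over a number field, the outer action of $G_k$ on $\pi(B)$ is faithful. It extends results of Belyi and Matsumoto for affine curves; see also \cite{GJ}.

\begin{proposition}\label{detect}
An element $g\in P$ which normalizes every fibered subgroup lies in $\RR$.
\end{proposition}

\begin{proof}
By Stein factorization, every pencil is contained in $\Qb(B)$ for some $f:Y\to B$ as above. So it suffices to show that $g$ acts trivially on such a field $\Qb(B)$.

The element $g$ normalizes $\pi(Y)$. It also normalizes $\Ker f_*$, which is an intersection of fibered subgroups. Thus $g$ transforms $f$ into a morphism $f'$ from $Y$ to a curve of the same genus, with connected fibers and $\Ker f'_*=\Ker f_*$. A nonconstant map from a normal projective variety to this curve has infinite image on fundamental groups. Hence $f'$ contracts the fibers of $f$, and conversely. So $g$ preserves $\Qb(B)$, and also its maximal unramified extension $\Kk_B\subset\Kk$, which has Galois group $\pi(B)$.

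Let $\alpha$ be the automorphism of $\pi(B)$ induced by $g$, and let $B'\to B$ be a Galois \'etale cover of genus at least $7$. Then $\alpha$ preserves every open subgroup of $\pi(B')$, and so every closed one. It follows that $\alpha$ acts on $H_1(B',\Zz_2)$ by a scalar. This action commutes with the action of $\pi(B)/\pi(B')$, which is faithful. Therefore $\alpha$ is trivial on $\pi(B)/\pi(B')$. Since $B'$ is arbitrary, $\alpha$ is trivial.

Let $D$ be the group of automorphisms of $\Kk_B$ which preserve $\Qb(B)$, and let $C$ be the centralizer of $\pi(B)$ in $D$. We have just seen that $g$ restricts to an element of $C$. The group $D$ contains $\pi_1(B_k)$ with finite index, where $B_k$ is a model of $B$ over a number field. By the theorem of Hoshi and Mochizuki, and since $\pi(B)$ has trivial center, $C\cap\pi_1(B_k)=1$. Hence $C$ is a finite normal subgroup of $D$. Its image in $G_\Qq$ is finite and has open centralizer. By the Artin-Schreier theorem, a nontrivial element of finite order in $G_\Qq$ is a complex conjugation, and has centralizer of order two. So this image is trivial. Thus $g$ induces an automorphism of $B$ over $\Qb$. It acts trivially on $H_1(B,\Zz_2)$, so it is the identity.
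\end{proof}

Next we replace a fibered subgroup by a simple quotient which remembers it.

\begin{proposition}\label{simple}
Let $M$ be a fibered subgroup and let $N$ be an open subgroup of $M$ which is normal in $P$. For all large $r$ there is an open normal subgroup $\omega\subset N$ such that
$$
N/\omega\cong S_r\quad\text{and}\quad N_P(\omega)\subset N_P(M).
$$
\end{proposition}

\begin{proof}
Write $M=f_*^{-1}(\pi(B'))$ and $S=S_r$, and let $h\geq7$ be the genus of $B'$. We count surjections $\pi(B')\to S$ using the standard generators $a_i,b_i$. Send $a_1,a_2$ to a pair of generators of $S$ and $b_1,b_2$ to $1$. The remaining choices are the homomorphisms to $S$ from a surface group of genus $h-2$. By the Frobenius formula their number is
$$
|S|^{2h-5}\sum_{\chi}\chi(1)^{6-2h}\geq |S|^{2h-5},
$$
where $\chi$ runs over the irreducible characters of $S$. There are finitely many subgroups of $\pi(B)$ which strictly contain $\pi(B')$. Each has genus at most $(h+1)/2$, so it has at most $|S|^{h+1}$ homomorphisms to $S$. Since $2h-5>h+1$, for large $r$ there is a surjection $\pi(B')\to S$ which extends to none of these subgroups.

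Let $\phi:M\to S$ be its pullback and put $\omega=N\cap\Ker\phi$. Once $|S|>[M:N]$, the normal subgroup $\phi(N)$ is all of $S$. Let $M^*\supset M$ be the normalizer of $\omega$ in $\pi(Y)$. Conjugation gives a homomorphism $M^*\to\Aut(N/\omega)=S$ which extends $\phi$. It is trivial on $\Ker f_*$, so our choice of $\phi$ forces $M^*=M$. Thus $M=N_P(\omega)\cap\pi(Y)$, and this is a normal subgroup of $N_P(\omega)$.
\end{proof}

\section{Constructing the cover $Y_1$}\label{sec.Y1}
In this section and the next we assume that $X$ has a model $X_k$ over a number field and satisfies the condition
\begin{equation}\label{hyp}
\Kk \text{ contains a pencil, and } \RR\subset\pi(X).
\end{equation}
We fix an admissible group $\Ee$ whose image lies in $G_k$.

We will use twice the following standard fact. If $\Omega$ is a finite set of distinct normal subgroups of a group $N$ with nonabelian simple quotients, then $N\to\prod_{\omega\in\Omega}N/\omega$ is surjective.

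\begin{proposition}\label{Y1}
There are a cover $Y_1$ with $\RR\subset\pi(Y_1)$ and an open subgroup $U\subset\pi_1(X_k)$, containing $\pi(Y_1)$ as a normal subgroup, such that $U/\pi(Y_1)\cong\Ee$ over $G_\Qq$.
\end{proposition}

\begin{proof}
Choose a finite quotient of $\Ee$ into which the kernel of $\Ee\to G_k$ injects, and embed it into $S=S_r$ for some $r$. This identifies $\Ee$ with an open subgroup of $S\times G_k$.

Put $P=\pi_1(X_k)$. Choose a cover $Y$ with $N=\pi(Y)$ normal in $P$ and a morphism $f:Y\to B$ with connected fibers onto a curve of genus at least two. Since $S$ has two generators, there is a surjection $N\to\pi(B)\to S$. Let $\omega$ be its kernel and let $\Omega$ be the set of $P$-conjugates of $\omega$. We identify each of the corresponding quotients with $S$. Conjugation then defines a homomorphism
$$
c:P\to\Aut(S^\Omega)=S^\Omega\rtimes\Sym(\Omega),\qquad c(N)=S^\Omega.
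$$
The diagonal copy of $S$ commutes with $\Sym(\Omega)$. Put $P'=c^{-1}(S\times\Sym(\Omega))$ and let
$$
\psi:P'\to S\times G_k
$$
be given by the first component of $c$ and by the projection to $G_k$. We have $P'N=P$ and $\psi(P'\cap N)=S\times 1$, so $\psi$ is surjective. We define $U=\psi^{-1}(\Ee)$ and $\pi(Y_1)=\Ker\psi$.

By \eqref{hyp}, the group $\RR$ lies in $P$. The field $\Kk_B$ is a union of pencils, so $\RR$ acts trivially on it, and hence acts trivially by conjugation on $\pi(B)$ and on $N/\omega$. Since $\RR$ is normal, the same holds for all conjugates of $\omega$. Thus $c(\RR)=1$ and $\RR\subset\Ker\psi$.
\end{proof}

\section{Constructing the cover $Y$}\label{sec.Y}
We now remove the unwanted symmetries of $Y_1$. The idea is to describe $U$ as the stabilizer of a family of subsets of a finite set of simple quotients, and then to record this family in a subgroup of the product of these quotients.

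For a compact open subgroup $\Delta\subset\Aa^0$, let $\Delta^\sharp$ be the intersection of all maximal compact open subgroups of $\Aa^0$ that contain it. Conjugation by $\Aa$ permutes the maximal compact open subgroups, so
\begin{equation}\label{sharp}
N_\Aa(\Delta)\subset N_\Aa(\Delta^\sharp).
\end{equation}
Take $Y_1$ and $U$ from Proposition \ref{Y1}. In this section we put
$$
\Delta_1=\pi(Y_1),\qquad P=N_\Aa(\Delta_1^\sharp).
$$
The group $P$ is compact by Proposition \ref{basic} and contains $U$ by \eqref{sharp}, so it is also open.

By Proposition \ref{detect}, the intersection of the normalizers of all fibered subgroups of $P$ lies in $\RR$, and hence in the open subgroup $U$. By compactness there are fibered subgroups $M_1,\ldots,M_s$, with $s\geq1$, whose normalizers $H_i=N_P(M_i)$ satisfy
$$
H:=H_1\cap\cdots\cap H_s\subset U.
$$
Choose an open subgroup $N$ of $\Delta_1\cap M_1\cap\cdots\cap M_s$ which is normal in $P$. Then choose distinct integers
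$$
r_1,\ldots,r_s\geq\max(r_0,\,3[U:H]+4),
$$
large enough for Proposition \ref{simple} to apply. We get subgroups $\omega_i\subset N$ with $N/\omega_i\cong S_{r_i}$ and $N_P(\omega_i)\subset H_i$.

Let $\Omega$ be the set of all $P$-conjugates of $\omega_1,\ldots,\omega_s$. It consists of $s$ orbits, because the $r_i$ are distinct. The stabilizer of $\omega_i$ lies in $H_i$, so the stabilizer of the set $H_i\omega_i$ is $H_i$. Therefore the stabilizer of the subset
$$
e=H_1\omega_1\cup\cdots\cup H_s\omega_s\subset\Omega
$$
is $H$. Let $J=\{ue\mid u\in U\}$. This is a family of $[U:H]$ nonempty subsets of $\Omega$, and for $g\in P$ we have
\begin{equation}\label{J}
gJ=J\iff g\in U.
\end{equation}

The group $P$ acts by conjugation on the quotient $\bS=\prod_{\omega\in\Omega}N/\omega$ of $N$. Write $N/\omega=Sp(V_\omega)$ for a symplectic space $V_\omega$ over $\Ff_2$, and choose isometries
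\begin{equation}\label{decomp}
V_\omega\cong V'_\omega\oplus\bigoplus_{j\in J,\ \omega\in j}\Ff_2^6
\end{equation}
with orthogonal direct sums. By the choice of the $r_i$, we have $\dim V'_\omega\geq8$. Consider the group
$$
\bT=\prod_{j\in J}Sp_6(\Ff_2)\times\prod_{\omega\in\Omega}Sp(V'_\omega).
$$
We embed it into $\bS$ as follows. The factor $Sp(V'_\omega)$ acts on $V'_\omega$. The factor indexed by $j$ acts on the summand indexed by $j$ in $V_\omega$, simultaneously for all $\omega\in j$.

\begin{proposition}\label{T}
The subgroup $\bT$ is its own normalizer in $\bS$. For $g\in P$, the subgroup $g\bT g^{-1}$ is conjugate to $\bT$ in $\bS$ if and only if $g\in U$.
\end{proposition}

\begin{proof}
Define the support of a subgroup of $\bS$ as the set of $\omega$ for which its projection to $N/\omega$ is nontrivial. Conjugation in $\bS$ does not change supports. The simple factors of $\bT$ isomorphic to $Sp_6(\Ff_2)$ have supports $j\in J$, and the other factors have supports $\{\omega\}$. So each factor is determined by its support and its isomorphism type.

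An element of $\bS$ that normalizes $\bT$ must therefore normalize each factor. The factors have only inner automorphisms, so after multiplying by an element of $\bT$ we may assume that it centralizes $\bT$. Each $V_\omega$ is a direct sum of pairwise nonisomorphic absolutely irreducible $\bT$-modules. Since $\Ff_2^\times$ is trivial, the element is the identity. This proves the first claim.

The supports of the factors $Sp_6(\Ff_2)$ of $g\bT g^{-1}$ form the family $gJ$. If $g\bT g^{-1}$ is conjugate to $\bT$, then $gJ=J$, and $g\in U$ by \eqref{J}. Conversely, let $g\in U$. Conjugation by $g$ gives isomorphisms $Sp(V_\omega)\to Sp(V_{g\omega})$. These are induced by isometries, again because there are no outer automorphisms. Since $gJ=J$, the subgroup $g\bT g^{-1}$ is obtained by the same construction as $\bT$ from another choice of the isometries \eqref{decomp}. Two such choices differ by an element of $\bS$.
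\end{proof}

\begin{theorem}\label{general}
Suppose that $X$ has a model over a number field $k$ and satisfies \eqref{hyp}. Then every admissible group with image in $G_k$ is realized by covers of $X$ of arbitrarily large degree.
\end{theorem}

\begin{proof}
Let $T\subset N$ be the preimage of $\bT$, and put $U'=N_P(T)$. Proposition \ref{T} says that
$$
U'\cap N=T,\qquad U'N=U.
$$
Let $Y$ be the cover with $\pi(Y)=\Delta:=U'\cap\Delta_1$. Since $N\subset\Delta_1$, we get
$$
\Delta\cap N=T,\qquad \Delta N=\Delta_1,\qquad U'/\Delta\cong U/\Delta_1\cong\Ee,
$$
where the isomorphisms are over $G_\Qq$. An element of $P$ which normalizes $\Delta$ also normalizes $\Delta\cap N=T$. Therefore $N_P(\Delta)=U'$.

It remains to exclude symmetries outside $P$. Let $\Lambda$ be a maximal compact open subgroup of $\Aa^0$ that contains $\Delta$. Proposition \ref{sections} gives an open normal subgroup $V$ of $\Delta_1$, contained in $\Lambda$, such that no $S_{r_i}$ is a section of $\Delta_1/V$. The image of $N\cap V$ in $\bS$ is normal. It must be all of $\bS$, since otherwise $N/(N\cap V)$ would map onto some $S_{r_i}$. Hence $N=(N\cap V)T\subset\Lambda$, and so $\Delta_1=\Delta N\subset\Lambda$.

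This shows that $\Delta^\sharp=\Delta_1^\sharp$. By \eqref{sharp} we get $N_\Aa(\Delta)\subset P$, so that
$$
\Ee(Y)=N_\Aa(\Delta)/\Delta=U'/\Delta\cong\Ee.
$$
The degree of $Y$ over $Y_1$ is $[\bS:\bT]$. The projection of $\bT$ to the simple group $N/\omega_1\cong S_{r_1}$ is a proper subgroup, so this degree tends to infinity with $r_1$.
\end{proof}

\section{Verification}\label{sec.verify}
In this section we check \eqref{hyp} and the existence of a model over $\Qq$ for each variety in Theorems \ref{main} and \ref{others}. Covers of different degrees have different volumes, so Theorem \ref{general} then provides infinitely many realizations of each admissible group.

Let $h$ be a hermitian form in $n+1\geq3$ variables over a CM field with maximal totally real subfield $F$. Suppose that $h$ has signature $(n,1)$ at one real place of $F$ and is definite at the others. Let $\mathbf G$ be the adjoint group of $SU(h)$ and let $\mathbb A_f$ be the ring of finite adeles of $F$. We call a lattice \emph{congruence} if it is the intersection of $\mathbf G(F)$ with a compact open subgroup of $\mathbf G(\mathbb A_f)$.

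\begin{proposition}\label{congruence}
Suppose that $\Gamma$ is an arithmetic subgroup of $\mathbf G(F)$ and that $\Kk$ contains a pencil. Then $\RR$ is contained in the closure in $\Aa^0$ of every congruence lattice.
\end{proposition}

\begin{proof}
The pointwise stabilizer of a pencil is an open subgroup of $\Aa^0$. Its intersection with $\Comm(\Gamma)=\mathbf G(F)$ contains a lattice, so by Borel density it is either discrete or dense in $PU(n,1)$. It fixes a nonconstant meromorphic function on $\Bb^n$, so it is discrete, and hence a lattice. Thus the stabilizer is compact, and so is $\RR$.

The inclusion of $\mathbf G(F)$ extends to a continuous homomorphism $\Aa^0\to\mathbf G(\mathbb A_f)$. Let $v$ be a finite place of $F$. The image of $\RR$ in $\mathbf G(F_v)$ is compact and is normalized by $\mathbf G(F)$. By weak approximation it is normalized by the image $\mathbf G(F_v)^+$ of $SU(h)(F_v)$. Since $n+1\geq3$, the group $SU(h)$ is isotropic at $v$. By Tits' simplicity theorem \cite{T}, every nontrivial subgroup of $\mathbf G(F_v)$ normalized by $\mathbf G(F_v)^+$ contains this noncompact group. So $\RR$ maps trivially to $\mathbf G(\mathbb A_f)$. The closure of a congruence lattice is the preimage of a compact open subgroup of $\mathbf G(\mathbb A_f)$, so it contains $\RR$.
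\end{proof}

Our pencils come from the lattices of Deligne and Mostow \cite[\S\S 10--12]{DM} and their forgetful maps, which are studied in \cite{D}. Let $\mu_1,\ldots,\mu_{n+3}$ be rational numbers in $(0,1)$ with sum $2$, least common denominator $d$, and no partial sum equal to $1$. Assume that
$$
m_{ij}=(1-\mu_i-\mu_j)^{-1}
$$
is an integer whenever it is positive. Then the space $Q_\mu$ of $\mu$-stable configurations of points $x_i\in\Pp^1$ is a compact quotient $\Bb^n/\Gamma_\mu$, with ramification index $m_{ij}$ along the divisor $D_{ij}=\{x_i=x_j\}$. The lattice $\Gamma_\mu$ preserves a hermitian form over $\Zz[\zeta_d]$. It is arithmetic exactly when, for all $a\not\equiv\pm1 \bmod d$ prime to $d$, the sum of the fractional parts of the $a\mu_i$ is $1$ or $n+2$.

Suppose that the cross-ratio of four of the points is a morphism $t:Q_\mu\to\Pp^1$. Suppose also that the indices $m_{ij}$ of the components of the fibers over $0,1,\infty$ are divisible by $p_0,p_1,p_\infty$ respectively, where $\sum 1/p_i<1$. Let $B\to\Pp^1$ be a Galois cover of type $(p_0,p_1,p_\infty)$. It has genus at least two. By Abhyankar's lemma and purity of the branch locus, its normalized pullback to a smooth ball quotient covering $Q_\mu$ is \'etale. So $\Qb(B)$ is a pencil, and it contains $t$.

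\begin{proof}[Proof of Theorem \ref{main}]
Take $\mu=\frac1{12}(4,5,5,5,5)$. The indices $m_{ij}$ are $4$ and $6$. For $a=5$ the fractional parts are $\frac1{12}(8,1,1,1,1)$, so $\Gamma_\mu$ is arithmetic. The cross-ratio of the last four points is a morphism, and gives a pencil of type $(6,6,6)$.

The lattice $\Pi$ of $Z$ is also defined by a hermitian form in three variables over $\Qq(\zeta_{12})$. Such a form determines a unique group once the indefinite place is fixed \cite[\S\S1.2, 1.5]{PY}, and the Galois group of $\Qq(\zeta_{12})$ permutes the complex embeddings transitively. So $\Pi$ is commensurable with a conjugate of $\Gamma_\mu$, and the field $\Kk$ of $Z$ contains a pencil.

By \cite[\S1]{CKY}, the lattice $\Pi$ is cut out in a maximal arithmetic lattice by conditions on reductions modulo the primes above $2$ and $3$. So it is congruence, and Proposition \ref{congruence} gives \eqref{hyp}. Finally, $Z$ has a model over $\Qq$ by \cite{BY}. Theorem \ref{general} now proves the first statement. The second follows from it and from the rigidity of ball quotients, as explained in the Introduction.
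\end{proof}

\begin{proof}[Proof of Theorem \ref{others}]
For a curve, $\Kk$ is a union of pencils, so $\RR=1$ and \eqref{hyp} holds.

In the other two cases we start from a lattice $\Gamma_\mu$. The field $\Kk$ is the maximal extension of $\Qb(Q_\mu)$ which is unramified outside the divisors $D_{ij}$ and has ramification indices dividing $m_{ij}$. So it is Galois over $\Qq(Q_\mu)$. Call its Galois group $P$. A configuration of distinct rational points gives a section $G_\Qq\to P$.

It suffices to find a torsion free subgroup of finite index in $\Gamma_\mu$ whose closure contains $\RR$. Indeed, the intersection of the $P$-conjugates of this closure is $\pi(X)$ for a smooth ball quotient $X$. It still contains $\RR$, and the section gives a model of $X$ over $\Qq$.

\smallskip\noindent
{\bf Case 1.} Take $\mu=\frac18(1,3,3,3,3,3)$, so that $n=3$. The indices $m_{ij}$ are $2$ and $4$. For $a=3$ the fractional parts sum to $1$, so $\Gamma_\mu$ is arithmetic. No three points of weight $\frac38$ can collide. Hence the cross-ratio of four of them is a morphism, and gives a pencil of type $(4,4,4)$. By Proposition \ref{congruence}, we may take the intersection of $\Gamma_\mu$ with any torsion free congruence lattice.

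\smallskip\noindent
{\bf Case 2.} Take $\mu=\frac1{15}(4,6,6,6,8)$, so that $n=2$. For $a=2$ the fractional parts sum to $3$, so $\Gamma_\mu$ is not arithmetic. The surface $Q_\mu$ is $\overline M_{0,5}$, and for distinct $i,j\in\{2,3,4\}$ we have
$$
m_{1i}=3,\qquad m_{15}=m_{ij}=5,\qquad m_{i5}=15.
$$
Let $t_i$ be the cross-ratio which forgets the $i$-th point. Then $t_1$ gives a pencil $B_1$ of type $(5,5,5)$, and $t_2,t_3,t_4$ give pencils $B_2,B_3,B_4$ of type $(3,3,5)$. The functions $t_1,t_2$ generate $\Qb(Q_\mu)$. So $\RR$ lies in the closure of the kernel of
$$
\Gamma_\mu\to\prod_{i=1}^4\Gal(B_i/\Pp^1).
$$
Every torsion element of $\Gamma_\mu$ is conjugate into the local group $\Zz/m_{ij}\times\Zz/m_{kl}$ of a point $D_{ij}\cap D_{kl}$. Up to permutations of $2,3,4$ there are four such points. Table \ref{local} lists what the images of an element $(x,y)$ of the local group determine. In each row they determine $(x,y)$, so the kernel is torsion free.
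\end{proof}

\begin{table}[tbh]
\caption{Local groups for $\mu=\frac1{15}(4,6,6,6,8)$.}
\label{local}
$$
\begin{array}{|l|l|l|}
\hline
\text{point}&\text{local group}&\text{images}\\
\hline
D_{12}\cap D_{34}&\Zz/3\times\Zz/5&B_3:\ x;\quad B_1:\ y\\
D_{12}\cap D_{35}&\Zz/3\times\Zz/15&B_3:\ x;\quad B_2:\ y \bmod 3;\quad B_1:\ y\bmod 5\\
D_{15}\cap D_{23}&\Zz/5\times\Zz/5&B_2:\ x;\quad B_1:\ y\\
D_{23}\cap D_{45}&\Zz/5\times\Zz/15&B_4:\ x;\quad B_2:\ y\bmod 3;\quad B_1:\ x+y\bmod 5\\
\hline
\end{array}
$$
\end{table}

\begin{proof}[Proof of Corollary \ref{cor}]
We apply Theorem \ref{main} to a suitable $\Ee$. For (1) take $\Ee=G\times G_K$. This also gives the faithfulness of the Galois action.

For (2) take the extension of $G_\Qq$ by the group of $m$-th roots of unity which is given by a Brauer class of order $m$. It splits over $G_L$ only if $L$ splits the class, which forces $m$ to divide $[L:\Qq]$. For (3) use the class of the Hamilton quaternions. For (4) take a finite $G_\Qq$-module $A$ and a nonzero class in $H^2(\Qq,A)$ which vanishes at every place; these exist by \cite[III.4.7]{Se}.

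For (5) let $\Ee$ be the fiber product of $H$ and $G_\Qq$ over $H/G\cong\Gal(\Qq(\sqrt{-1})/\Qq)$. An isometry of $Y(\Cc)$ is holomorphic or antiholomorphic. So the isometry group is the preimage in $\Ee$ of the subgroup generated by complex conjugation, and this is $H$.

For (6) choose a finite Galois extension $K$ of $\Qq$ on which $\sigma$ differs from both the identity and complex conjugation, and take $\Ee=G_K$. Then $Y^\sigma$ is isomorphic neither to $Y$ nor to its complex conjugate. By Mostow rigidity the fundamental groups are not isomorphic.
\end{proof}

\begin{remark}
The covers in Theorem \ref{main} are necessarily noncongruence in general. By the theory of canonical models, a congruence cover of $Z$ is defined over an abelian extension of $\Qq(\zeta_{12})$.
\end{remark}

\end{document}
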